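\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\textbf{A maximum principle on matrices and Pareto's asymptotics
for affine stochastic recursions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
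\end{center}

\tableofcontents

{\small
\section*{Abstract}

Let $\rho$ be the stationary law of the recursion
$X_{n+1}=A_{n+1}X_n+B_{n+1}$ on $\R^d$, where the matrices $A_n$ generate a
strongly irreducible semigroup with a proximal element. Guivarc'h and Le Page
proved that $\rho$ is homogeneous at infinity, identified its tail measure, and
determined which components of that measure are nonzero. We give a short,
self-contained proof of their theorem, which uses no spectral gap, no renewal
theorem and no ergodic theorem. Homogeneity comes from the maximum principle for
harmonic functions on the space of all matrices, singular ones included. The
upper bound and the constants come from one truncation identity, and positivity
comes from a Poisson equation for the recursion. The only moments needed are
$\E(|A|^\alpha\log^+|A|)$ and $\E|B|^\alpha$, where $\alpha$ is the tail index.

\section*{R\'esum\'e}

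Nous donnons une preuve courte et autonome du th\'eor\`eme de Guivarc'h et
Le Page sur l'homog\'en\'eit\'e \`a l'infini de la loi stationnaire d'une
r\'ecurrence affine dans $\R^d$. Elle repose sur le principe du maximum dans
l'espace des matrices, sur une identit\'e de troncature et sur une \'equation
de Poisson. Les hypoth\`eses de moments sont affaiblies.
}

\medskip
\noindent
\textbf{Key words and phrases:} affine random recursions, Pareto asymptotics,
random matrices, maximum principle, Poisson equation.

\section{Introduction, statement of results}

Let $V=\R^d$, $d\ge1$, with its Euclidean structure, and let $\lambda$ be a
probability measure on the group of invertible affine maps $x\mapsto gx+b$ of
$V$. Let $(A,B),(A_1,B_1),\dots$ be independent with law $\lambda$. We write
$\mu$ for the law of $A$ and $T$ for the closed subsemigroup of $GL(V)$
generated by $\supp\mu$. This paper is about the tail of the stationary measure
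of the Markov chain
\[
X^x_{n+1}=A_{n+1}X^x_n+B_{n+1},\qquad X_0^x=x .
\]
With $S_n=A_n\cdots A_1$ and $|g|$ the operator norm, put
\[
k(s)=\lim_{n\to\infty}(\E|S_n|^s)^{1/n},\qquad
L_\mu=\lim_{n\to\infty}\frac1n\,\E\log|S_n|\in[-\infty,\infty[\,.
\]
A matrix is \emph{proximal} if it has exactly one eigenvalue of largest modulus,
counted with multiplicity; this eigenvalue is called dominant. The semigroup $T$
is \emph{strongly irreducible} if it preserves no finite union of nonzero proper
subspaces. We assume throughout that, for some $\alpha>0$:
\begin{itemize}
\item[(C1)] $T$ is strongly irreducible and contains a proximal element
(condition i-p). If $d=1$, $T$ lies in no group $\{\pm c^n;\ n\in\mathbb Z\}$.
\item[(C2)] $\E(|A|^\alpha\log^+|A|)<\infty$ and $\E|B|^\alpha<\infty$.
\item[(C3)] $L_\mu<0$ and $k(\alpha)=1$.
\item[(C4)] No point of $V$ is fixed by all elements of $\supp\lambda$.
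\end{itemize}
The chain then has a unique stationary probability $\rho$
(Lemma \ref{lem:rho}). We study the measures $t^{-\alpha}(t\cdot\rho)$ as
$t\to0_+$, where $t\cdot\rho$ is the image of $\rho$ under $x\mapsto tx$.

We first describe the possible limits. For $x\ne0$ write $g\cdot x=gx/|gx|$;
this defines an action of $T$ on the unit sphere $\Sph$. Call a convex cone
proper if it is nonzero and contains no line. There are two cases
(Proposition \ref{prop:min}).
\begin{itemize}
\item[I.] $T$ preserves no proper convex cone. It has one minimal set in $\Sph$,
which is symmetric, and which we denote by both $\Lambda_+$ and $\Lambda_-$.
\item[II.] $T$ preserves a proper convex cone. It has two minimal sets in
$\Sph$, namely $\Lambda_+$ and $\Lambda_-=-\Lambda_+$.
\end{itemize}
In both cases $\widetilde\Lambda(T)=\Lambda_+\cup\Lambda_-$ is the inverse
image of the limit set of $T$, that is, of its unique minimal set in the
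projective space $\mathbb P^{d-1}$. We identify $V\setminus\{0\}$ with
$\Sph\times\R_+^*$ and set $\ell^\alpha(dr)=r^{-\alpha-1}dr$. A positive Radon
measure $\eta$ on $V\setminus\{0\}$ is \emph{harmonic} if $\mu*\eta=\eta$. It
is \emph{minimal} if, moreover, every harmonic measure $\eta'\le\eta$ is a
multiple of $\eta$. For a finite measure $\sigma$ on $\Sph$, define
$P^\alpha\sigma$ by
\[
(P^\alpha\sigma)(\varphi)=\int\E\big(|Au|^\alpha\varphi(A\cdot u)\big)\,d\sigma(u).
\]
By a radial change of variable, $\sigma\otimes\ell^\alpha$ is harmonic exactly
when $P^\alpha\sigma=\sigma$.

\begin{theoA}
Each set $\Lambda_\pm$ is the support of a unique probability $\nu_\pm$ with
$P^\alpha\nu_\pm=\nu_\pm$, and $x\mapsto-x$ exchanges $\nu_+$ and $\nu_-$. Put
$\eta_\pm=\nu_\pm\otimes\ell^\alpha$. Every harmonic measure $\eta$ such that
\begin{equation}\label{eq:growth}
\sup_{r>0}\,r^\alpha\,\eta\{|x|\ge r\}<\infty
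\end{equation}
is of the form $c_+\eta_++c_-\eta_-$ with $c_\pm\ge0$. The harmonic measures
$\eta_+$ and $\eta_-$ are minimal.
\end{theoA}

In particular $\widetilde\nu^\alpha=\frac12(\nu_++\nu_-)$ is the only symmetric
probability fixed by $P^\alpha$. It is therefore the symmetric lift of the
eigenmeasure $\nu^\alpha$ on $\mathbb P^{d-1}$ used in \cite{GL}. In case I we
have $\nu_+=\nu_-=\widetilde\nu^\alpha$.

Let $\Lambda_a^\infty\subset\Sph$ be the set of limits of $x_n/|x_n|$, where
$x_n\in\supp\rho$ and $|x_n|\to\infty$. Let $\mathcal B$ be the space of Borel
functions $f$ on $V\setminus\{0\}$ with
\begin{equation}\label{eq:B}
\sum_{j\in\mathbb Z}2^{-j\alpha}\sup\{|f(x)|;\ 2^j\le|x|<2^{j+1}\}<\infty .
\end{equation}
It contains every locally bounded Borel function $f$ for which
$|x|^{-\alpha}\big|\log|x|\big|^{1+\varepsilon}|f(x)|$ is bounded for some
$\varepsilon>0$. The main result is the following.

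\begin{theoB}
Assume \textup{(C1)--(C4)}. Then $\supp\rho$ is unbounded, and
\[
\lim_{t\to0_+}t^{-\alpha}(t\cdot\rho)=C\,\sigma^\alpha\otimes\ell^\alpha
\qquad\text{vaguely on }V\setminus\{0\},
\]
where $C>0$, $\sigma^\alpha$ is a probability on $\widetilde\Lambda(T)$, and
$\sigma^\alpha\otimes\ell^\alpha$ is harmonic.

In case \textup{I}, $\sigma^\alpha=\widetilde\nu^\alpha$.

In case \textup{II}, $C\sigma^\alpha=C_+\nu_++C_-\nu_-$ with $C_\pm\ge0$.
Moreover $C_+>0$ if and only if $\Lambda_+\subset\Lambda_a^\infty$, and $C_->0$
if and only if $\Lambda_-\subset\Lambda_a^\infty$.

The convergence holds on every $f\in\mathcal B$ whose set of discontinuities is
negligible for $\sigma^\alpha\otimes\ell^\alpha$.
\end{theoB}

Together with the minimality in Theorem A, this contains the main theorem of
Guivarc'h and Le Page \cite[Theorem 5.2]{GL}. Their cases II$'$ and II$''$ are
those in which $\Lambda_a^\infty$ contains both of the sets $\Lambda_\pm$, or
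only one. It also contains their Theorem C, whose class of test functions is
made precise in \cite[Proposition 5.26]{GL}. In place of (C2), they assume that
$\E|B|^{\alpha+\varepsilon}$ and
$\E(|A|^\alpha\max(|A|,|A^{-1}|)^\varepsilon)$ are finite for some
$\varepsilon>0$, which is stronger.

The subject begins with Kesten \cite{K1}, who treated nonnegative matrices and
matrices with a density by means of his Markov renewal theorem \cite{K2}; see
\cite{BDM} for a survey. The proof in \cite{GL} first establishes simplicity of
the top Lyapunov exponent under a tilted measure, and a spectral gap. It then
applies Kesten's renewal theorem to the masses of half-spaces, proves positivity
by Kac's formula for a ladder process, and passes to vague convergence by a
Fourier-analytic Choquet--Deny theorem. We know of no other proof in this
generality. Simpler arguments exist for parts or special cases of the problem.
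For $d=1$ there is Goldie's implicit renewal theory \cite{Go}, and positivity is
treated in \cite{BD} and \cite{ABB}. Regeneration is used in \cite{AM} under a
density-type assumption, and \cite{M} shortens the proof of Kesten's
Choquet--Deny lemma.

The proof below has three steps.
\begin{enumerate}
\item For a test function $\varphi$ and $\eta$ as in Theorem A, the function
$g\mapsto\int\varphi(gx)\,d\eta(x)$ is harmonic on the whole of $\End V$. The
maximum principle and the powers of a proximal element move its extrema,
suitably normalised, to matrices of rank one. This gives Theorem A, and integer
values of $\alpha$ need no special treatment.
\item We test the stationarity of $\rho$ against $\min(e,1)$, where $e\ge0$ is
homogeneous and harmonic. Jensen's inequality shows that the measures
$t^{-\alpha}(t\cdot\rho)$ are relatively compact. The same identity fixes the
coefficients $c_\pm$ of every cluster value.
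\item If a coefficient vanishes, a small correction of the corresponding $e$ is
nonnegative and superharmonic for the affine chain. It is then constant on
$\supp\rho$, which excludes one of the sets $\Lambda_\pm$ from
$\Lambda_a^\infty$.
\end{enumerate}
Beyond linear algebra and measure theory, we use only Ascoli's theorem and the
Schauder--Tychonoff fixed point theorem. The spectral gap and renewal theorems
of \cite{GL} are not needed, and we do not reprove them.

Several ideas are borrowed. The plan ``compactness, Choquet--Deny,
identification of the constant'' and the translation argument in
Theorem \ref{thm:liouville}(a) are those of Feller's proof of the renewal
theorem \cite[Chapter XI]{F}. Harmonic cluster values of a rescaled stationary
measure appear in \cite{BBE} and \cite{GL}. A reduction to rank one is made in
\cite[Lemma 5.25]{GL}, there by martingale convergence. Comparing a function at
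$AR+B$ and at $AR$, with $R$ of law $\rho$, is Goldie's device \cite{Go}.
Solving a Poisson equation by contraction is standard for iterated Lipschitz
maps (see \cite{HH}). The results of Section 2 are all known. What we have not
found elsewhere is the maximum principle on $\End V$ in step 1, and the
arguments of steps 2 and 3 for the upper bound and for positivity.

Section 2 contains the preliminaries on $T$. Theorem A is proved in Section 3
and Theorem B in Section 4.

\section{Minimal sets and eigenmeasures on the sphere}

The facts in this section can be found in \cite[Section 2]{GL}, and the
construction of the eigenmeasures goes back to \cite{K1}. We prove them, so that
nothing has to be quoted.

\subsection{Notation and preliminary results}

The letters $c,K$ denote positive constants which may change from line to line.
We write $g^*$ for the adjoint of $g$, $T^*=\{g^*;\ g\in T\}$, and $z\otimes\xi$
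for the endomorphism $x\mapsto\ps\xi xz$. A closed set which is invariant under
$\supp\mu$ is invariant under $T$.

By squaring a proximal element, we can fix a proximal $h\in T$ with dominant
eigenvalue $\tau>0$. Then there are vectors $v,y$ with
\begin{equation}\label{eq:p}
\lim_{n\to\infty}\tau^{-n}h^n=p=v\otimes y,\qquad
hv=\tau v,\quad h^*y=\tau y,\quad |v|=\ps yv=1 .
\end{equation}

\begin{lemm}\label{lem:orbit}
If $x\ne0$, neither $Tx$ nor $T^*x$ is contained in a finite union of proper
subspaces.
\end{lemm}

\begin{proof}
Finite unions of subspaces are stable under intersection and satisfy the
descending chain condition. So there is a smallest one, $W$, containing $Tx$.
For $g\in T$ we have $Tx\subset g^{-1}W$, hence $gW\subset W$. Strong
irreducibility gives $W=V$.

The same argument applies to $T^*$, which is strongly irreducible too. Indeed,
if $T^*$ preserved a finite union of nonzero proper subspaces, it would permute
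those of largest dimension, and $T$ would permute their orthogonal complements.
\end{proof}

\subsection{Minimal sets and dominant eigenvalues}

We set
\[
\Lambda_+=\overline{T\cdot v},\qquad\Lambda_-=-\Lambda_+,\qquad
\Lambda_+^*=\overline{T^*\cdot y}.
\]
These sets span $V$ by Lemma \ref{lem:orbit}. We say that we are in case I if
$\ps y{av}<0$ for some $a\in T$, and in case II otherwise. The next proposition
shows that this agrees with the introduction.

\begin{prop}\label{prop:min}
Every nonempty closed $T$-invariant subset of $\Sph$ contains $\Lambda_+$ or
$\Lambda_-$. The sets $\Lambda_\pm$ are $T$-minimal and $\Lambda_+^*$ is
$T^*$-minimal.

In case \textup{I}, the sets $\Lambda_+$ and $\Lambda_+^*$ are symmetric, and
$T$ preserves no proper convex cone.

In case \textup{II}, $\ps\xi x\ge0$ for $\xi\in\Lambda_+^*$ and
$x\in\Lambda_+$, the sets $\Lambda_\pm$ are disjoint, and $T$ preserves a closed
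proper convex cone.
\end{prop}

\begin{proof}
Given $x\ne0$, Lemma \ref{lem:orbit} provides $a\in T$ with $\ps y{ax}\ne0$. By
\eqref{eq:p}, $h^na\cdot x$ converges to $v$ or $-v$, according to the sign of
$\ps y{ax}$. This proves the first assertion.

In case I, taking $x=v$ gives $-v\in\Lambda_+$, so $\Lambda_+=\Lambda_-$. The
closure of a nonzero invariant convex cone then contains the symmetric spanning
set $\Lambda_+$. Such a cone is dense and convex, hence equal to $V$.

In case II, $\ps{a^*y}{bv}=\ps y{abv}\ge0$ for $a,b\in T$. Thus $\Lambda_+$ lies
in the closed invariant convex cone
$\{x;\ \ps\xi x\ge0\text{ for all }\xi\in\Lambda_+^*\}$. This cone contains no
line since $\Lambda_+^*$ spans $V$. In particular
$\Lambda_+\cap\Lambda_-=\emptyset$.

In both cases, minimality of $\Lambda_\pm$ now follows from the first assertion.
Since $\ps y{av}=\ps v{a^*y}$, the cases are the same for $T^*$, and the
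assertions on $\Lambda_+^*$ follow by exchanging $(T,v)$ and $(T^*,y)$.
\end{proof}

For the next result see also \cite{Be} and \cite{GU}. Using limits of dominant
eigenvalues of products is a classical approach to it.

\begin{prop}\label{prop:dense}
The moduli of the dominant eigenvalues of the proximal elements of $T$ generate
a dense subgroup of $\R_+^*$.
\end{prop}

\begin{proof}
For $d=1$ this is part of (C1). Let $d>1$, and suppose that the subgroup, say
$\Gamma$, is not dense. It is then closed and discrete in $\R_+^*$.

Let $a\in T$ with $\ps y{av}\ne0$. The matrices $\tau^{-n}ah^n$ converge to
$av\otimes y$, which is proximal with dominant eigenvalue $\ps y{av}$. So $ah^n$
is proximal for large $n$, and its dominant eigenvalue divided by $\tau^n$ tends
to $\ps y{av}$. Hence $|\ps y{av}|\in\Gamma$.

Now let $a,b\in T$ with $\ps y{av}\ps y{bv}\ne0$, and put
$u_n=\tau^{-n}\ps y{ah^nbv}$ for $n\ge0$. Then $u_n\to\ps y{av}\ps y{bv}$, and
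$|u_n|\in\Gamma$ for large $n$ by the previous paragraph. So $u_{n+1}-u_n=0$
for large $n$. By the Cayley--Hamilton theorem for the invertible matrix
$\tau^{-1}h$, the sequence $u_{n+1}-u_n$ satisfies a linear recurrence which can
be solved backwards. It therefore vanishes for all $n\ge0$, and
\[
\ps y{abv}=u_0=\ps y{av}\ps y{bv}.
\]
Fix $a$ with $\ps y{av}\ne0$ and put $\xi=a^*y-\ps y{av}\,y$. We have shown that
$Tv\subset y^\perp\cup\xi^\perp$, so $\xi=0$ by Lemma \ref{lem:orbit}. Thus
$T^*y\subset v^\perp\cup\R y$. As $d>1$, this contradicts the same lemma.
\end{proof}

\subsection{Eigenmeasures and eigenfunctions}

\begin{lemm}\label{lem:nu}
There is a probability $\nu_+$ with support $\Lambda_+$ such that
$P^\alpha\nu_+=\nu_+$. The continuous function
$N(g)=\int|gu|^\alpha d\nu_+(u)$ on $\End V$ satisfies
\[
c|g|^\alpha\le N(g)\le|g|^\alpha,\qquad \E N(gA)=N(g).
\]
\end{lemm}

\begin{proof}
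The map $\sigma\mapsto P^\alpha\sigma/(P^\alpha\sigma)(1)$ is weakly continuous
on the compact convex set of probabilities on $\Lambda_+$. By the
Schauder--Tychonoff theorem, $P^\alpha\nu_+=k_0\nu_+$ for some such probability
$\nu_+$ and some $k_0>0$. The support of $\nu_+$ is then $T$-invariant, so it is
$\Lambda_+$ and spans $V$. Hence $N>0$ on the unit sphere of $\End V$, and the
bounds follow by homogeneity. The eigenvalue equation gives
$\E N(gA)=k_0N(g)$, so $\E N(S_n)=k_0^n$. The bounds on $N$ now yield
$k_0=k(\alpha)=1$.
\end{proof}

We let $\nu_-$ be the image of $\nu_+$ under $x\mapsto-x$, and
$\eta_\pm=\nu_\pm\otimes\ell^\alpha$. These two measures are harmonic and
satisfy \eqref{eq:growth}.

The law of $A^*$ has the same function $k$. Applied to it, Lemma \ref{lem:nu}
gives a probability $\nu_+^*$ with support $\Lambda_+^*$. With
$r_+=\max(r,0)$, define on $V$
\[
e_+(x)=\int\ps\xi x_+^\alpha\,d\nu_+^*(\xi),\qquad e_-(x)=e_+(-x),\qquad
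e=e_++e_- .
\]
Write $Pf(x)=\E f(Ax)$. Since
$\ps\xi{Ax}_+^\alpha=|A^*\xi|^\alpha\ps{A^*\cdot\xi}x_+^\alpha$ and
$\Lambda_+^*$ spans $V$, we have
\begin{equation}\label{eq:e}
Pe_\pm=e_\pm,\qquad c|x|^\alpha\le e(x)\le|x|^\alpha .
\end{equation}
In case I, $\Lambda_+^*$ is symmetric, so $e_+>0$ on $\Sph$. In case II,
Proposition \ref{prop:min} shows that $e_-=0$ and $e_+=e$ on $\Lambda_+$. Thus
\begin{equation}\label{eq:sign}
e_+>0\text{ on }\Lambda_+\text{ in both cases},\qquad
e_+=0\text{ on }\Lambda_-\text{ in case II}.
\end{equation}

\section{Harmonic functions on the space of matrices}

Here we prove a Liouville theorem on $\End V$ and deduce Theorem A from it.

\subsection{Notation}

We fix $\delta=\frac12\min(1,\alpha)$.

\begin{defi}
A real function $f$ on $V$ or on $\End V$ is \emph{regular} if $f(0)=0$ and,
for some constant $K$ and all $x,x'$,
\[
|f(x)-f(x')|\le K\,|x-x'|^\delta\,(|x|+|x'|)^{\alpha-\delta}.
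\]
The best constant is denoted by $[f]$. For $t>0$ we put
$f_t(x)=t^{-\alpha}f(tx)$.
\end{defi}

If $f$ is regular, then $[f_t]=[f]$ and $|f_t(x)|\le[f]\,|x|^\alpha$. So the
family $(f_t)_{t>0}$ is bounded and equicontinuous on every bounded set.

The function $r\mapsto r_+^\alpha$ on $\R$ satisfies the inequality of the
definition with $K=\max(1,\alpha)$. Hence $e_+,e_-,e$ are regular, and so are
their minima with $1$. By a \emph{test function} we mean a Lipschitz function on
$V$ with compact support in $V\setminus\{0\}$. Test functions are regular, being
$\delta$-H\"older and zero near the origin.

Let $\mathcal L$ be the vector space of regular functions $\Phi$ on $\End V$
such that $\E\Phi(gA)=\Phi(g)$ for all $g$. It is stable under
$\Phi\mapsto\Phi_t$.

\subsection{A Liouville theorem}

\begin{theo}\label{thm:liouville}
Let $\Phi\in\mathcal L$.
\begin{itemize}
\item[\textup{(a)}] $\Phi_t=\Phi$ for every $t>0$.
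\item[\textup{(b)}] If $\Phi(z\otimes y)=0$ for every $z\in V$, then $\Phi=0$.
\item[\textup{(c)}] In case \textup{I}, $\Phi$ is even.
\end{itemize}
\end{theo}

All three assertions rest on the following maximum principle.

\begin{lemm}\label{lem:max}
Let $\Phi\in\mathcal L$ and $m\in\R$ satisfy $\Phi\le mN$. Then the closed set
$\{\Phi=mN\}$ is stable under right multiplication by $T$.
\end{lemm}

\begin{proof}
The function $F=mN-\Phi$ is continuous and nonnegative, and $\E F(gA)=F(g)$. If
$F(g)=0$, then $F(ga)=0$ for $\mu$-almost every $a$, hence for every
$a\in\supp\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
(a) We first show that $\Phi_\tau=\Phi$. Otherwise, after changing the sign of
$\Phi$ if necessary, the finite number
\[
m=\sup_{g\ne0}\frac{\Phi_\tau(g)-\Phi(g)}{N(g)}
\]
is positive. Take a maximising sequence $t_ng_n$, with $t_n>0$ and $|g_n|=1$.
By Ascoli's theorem we may assume that $g_n\to g$, and that $\Phi_{t_n}$
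converges locally uniformly to a regular function $\Psi$. Dominated convergence
gives $\Psi\in\mathcal L$. Since $N_t=N$, we have
\[
\Psi_\tau-\Psi\le mN,\qquad\text{with equality at }g .
\]
By Lemma \ref{lem:orbit} there is $a\in T$ with $gav\ne0$. The matrices
$q_n=\tau^{-n}gah^n$ converge to $q=gav\otimes y\ne0$. By Lemma \ref{lem:max},
equality holds at $gah^n=\tau^nq_n$. Dividing by $\tau^{n\alpha}$, we get
\[
\Psi_{\tau^{n+1}}(q_n)-\Psi_{\tau^n}(q_n)=mN(q_n).
\]
The functions $\Psi_t$ are equicontinuous, so
\[
\Psi_{\tau^{n+1}}(q)-\Psi_{\tau^n}(q)\longrightarrow mN(q)>0 .
\]
This is impossible, because the sequence $\Psi_{\tau^n}(q)$ is bounded. Hence
$\Phi_\tau=\Phi$.

In this argument $h$ can be the square of any proximal element of $T$. So the
closed group $\{t>0;\ \Phi_t=\Phi\}$ contains the squares of all dominant
eigenvalues. By Proposition \ref{prop:dense} it is $\R_+^*$.

(b) For any $\Phi\in\mathcal L$, part (a) shows that $\Phi/N$ attains its
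maximum $m$ at some $g\ne0$, and that $Z=\{\Phi=mN\}$ is a closed cone. By
Lemma \ref{lem:max} and \eqref{eq:p}, $Z$ is stable under right multiplication
by $T$ and by $p$. Choose $a\in T$ with $z=gav\ne0$. Then
\begin{equation}\label{eq:rankone}
z\otimes y=gap\in Z .
\end{equation}
Under the hypothesis of (b), this gives $m=0$, that is, $\Phi\le0$. The same
holds for $-\Phi$.

(c) The odd part of $\Phi$ is in $\mathcal L$, so we may assume that $\Phi$ is
odd. Keep the notation of \eqref{eq:rankone}, and choose $b\in T$ with
$\ps y{bv}<0$. Then $Z$ contains $(z\otimes y)bp=\ps y{bv}\,z\otimes y$. It
therefore contains both $z\otimes y$ and $-z\otimes y$. As $\Phi$ is odd and $N$
is even, $m=0$. Thus $\Phi$ is odd and nonpositive, hence zero.
\end{proof}

\subsection{Harmonic measures}

Let $\mathcal H$ be the cone of harmonic measures satisfying \eqref{eq:growth}.

\begin{lemm}\label{lem:transform}
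For $\eta\in\mathcal H$ and a test function $\varphi$, the function
$\Phi^\eta(g)=\int\varphi(gx)\,d\eta(x)$ belongs to $\mathcal L$.
\end{lemm}

\begin{proof}
Let $\varphi$ vanish on $\{|x|<r_0\}$. By \eqref{eq:growth}, the integral
defining $\Phi^\eta$ converges absolutely. Since $\delta<\alpha$, summing over
dyadic annuli also gives
$\int_{|x|\ge r}|x|^\delta d\eta(x)\le Kr^{\delta-\alpha}$. Now
$|\varphi(gx)-\varphi(g'x)|$ is at most $K|g-g'|^\delta|x|^\delta$, and it
vanishes unless $|x|\ge r_0/(|g|+|g'|)$. Integration shows that $\Phi^\eta$ is
regular. Finally, by Fubini's theorem,
$\E\Phi^\eta(gA)=(\mu*\eta)(\varphi\circ g)=\Phi^\eta(g)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\eta\in\mathcal H$. For each test function $\varphi$,
Theorem \ref{thm:liouville}(a) gives
$\Phi^\eta(t\,\Id)=t^\alpha\Phi^\eta(\Id)$. Hence $t\cdot\eta=t^\alpha\eta$. The
image of $\eta$ under $x\mapsto\ps yx$, restricted to $\R\setminus\{0\}$, is
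then homogeneous too. So it is determined by the two numbers
\[
\pi_\pm(\eta)=\eta\{x;\ \pm\ps yx>1\}.
\]
These numbers therefore determine
$\Phi^\eta(z\otimes y)=\int\varphi(\ps yxz)\,d\eta(x)$ for all $z$. If
$\eta'\in\mathcal H$ has the same two numbers,
Theorem \ref{thm:liouville}(b) gives $\Phi^\eta-\Phi^{\eta'}=0$. Evaluating at
$\Id$, we get $\eta=\eta'$. Thus \emph{an element of $\mathcal H$ is determined
by $\pi_+$ and $\pi_-$}. Note also that $\pi_+(\eta_+)>0$, because
$v\in\supp\nu_+$ and $\ps yv=1$.

In case I, Theorem \ref{thm:liouville}(c) shows that every $\eta\in\mathcal H$
is symmetric. Hence $\eta_-=\eta_+$ and $\pi_-(\eta)=\pi_+(\eta)$, so $\eta$ is
a multiple of $\eta_+$.

In case II, $\pi_-(\eta_+)=\pi_+(\eta_-)=0$ by Proposition \ref{prop:min}. Hence
$\eta=c_+\eta_++c_-\eta_-$ with $c_\pm=\pi_\pm(\eta)/\pi_+(\eta_+)$.

If $\sigma$ is a probability with $P^\alpha\sigma=\sigma$, then
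$\sigma\otimes\ell^\alpha\in\mathcal H$. Likewise, a harmonic measure dominated
by $\eta_+$ or $\eta_-$ belongs to $\mathcal H$. Since $\Lambda_+$ and
$\Lambda_-$ are disjoint in case II, uniqueness of $\nu_\pm$ and minimality of
$\eta_\pm$ follow.
\end{proof}

\section{The tail of the stationary measure}

We show that the rescaled measures are relatively compact and have a single
cluster value. We then decide which of its coefficients are positive.

\subsection{Notation and preliminary results}

The following lemma is standard.

\begin{lemm}\label{lem:rho}
For $0<s<\alpha$ there are $K$ and $\theta<1$ with $\E|S_n|^s\le K\theta^n$. The
chain has a unique stationary probability $\rho$. It has finite moments of all
orders $s<\alpha$, and $X_n^x$ converges in law to $\rho$ for every $x$. The
support of $\rho$ is unbounded and invariant under $\supp\lambda$.
\end{lemm}

\begin{proof}
Choose $n$ with $\E\log|S_n|<0$. As $s\downarrow0$, $(|S_n|^s-1)/s$ decreases to
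$\log|S_n|$. So $k(s)^n\le\E|S_n|^s<1$ for small $s>0$. Since $\log k$ is convex
and $k(\alpha)=1$, we get $k(s)<1$ on $]0,\alpha[$, which is the first
assertion. The series $\sum_{n\ge1}A_1\cdots A_{n-1}B_n$ therefore converges
almost surely and in $L^s$ for $s<\alpha$, and its law $\rho$ is stationary.
Convergence in law and uniqueness follow from $X_n^x-X_n^{x'}=S_n(x-x')$.
Invariance of $\supp\rho$ follows from stationarity.

Suppose that $\supp\rho$ is bounded, and let $x,x'\in\supp\rho$. Then
$S_n(x-x')$ is bounded by the diameter of $\supp\rho$ and tends to $0$ in
probability. By \eqref{eq:e}, $e(x-x')=\E\,e(S_n(x-x'))\to0$, so $x=x'$. Thus
$\supp\rho$ is a fixed point of $\supp\lambda$, contrary to (C4).
\end{proof}

From now on $R$ has law $\rho$ and is independent of $(A,B)$ and of all the
$(A_n,B_n)$. Then $X_n^R=S_nR+X_n^0$ has law $\rho$. We write
$\rho_t=t^{-\alpha}(t\cdot\rho)$, so that $\rho_t(f)=\E f_t(R)$. For a bounded
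regular function $f$ on $V$, we obtain the identity
\begin{equation}\label{eq:basic}
\rho_t(f-P^nf)=\E\big[f_t(S_nR+X_n^0)-f_t(S_nR)\big].
\end{equation}
Since $[f_t]=[f]$, the absolute value of the integrand is at most
\begin{equation}\label{eq:dom}
[f]\,\big(2|S_n|+|X_n^0|\big)^\alpha\,(1+|R|)^{\alpha-\delta}.
\end{equation}
This bound does not depend on $t$. It is integrable by independence, (C2) and
Lemma \ref{lem:rho}.

\subsection{The upper bound and the cluster values}

\begin{prop}\label{prop:upper}
There is $K$ such that $\rho_t\{|x|\ge r\}\le Kr^{-\alpha}$ for all $t,r>0$.
\end{prop}

\begin{proof}
Take $f=\min(e,1)$. By \eqref{eq:e} and Jensen's inequality, $P^nf\le f$. Also
$P^nf(x)\le\E\min(|S_n|^\alpha|x|^\alpha,1)$, which tends to $0$ uniformly on
bounded sets. As $f$ has a positive minimum on the annulus
$U=\{1\le|x|\le2\}$, we can fix $n$ and $c>0$ with $f-P^nf\ge c\,1_U$ on $V$. By
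\eqref{eq:basic} and \eqref{eq:dom}, $\rho_t(U)$ is bounded in $t>0$. In other
words $\Prob\{r\le|R|\le2r\}\le Kr^{-\alpha}$ for all $r>0$. Summing over dyadic
annuli gives $\Prob\{|R|\ge r\}\le Kr^{-\alpha}$, which is the assertion.
\end{proof}

Hence $(\rho_t)$ is vaguely relatively compact on $V\setminus\{0\}$, and its
cluster values satisfy the same bound.

\begin{lemm}\label{lem:extend}
If $\rho_{t_n}\to\eta$ vaguely, then $\rho_{t_n}(f)\to\eta(f)$ for every
$f\in\mathcal B$ which is continuous $\eta$-almost everywhere.
\end{lemm}

\begin{proof}
Let $\chi$ be a test function with $0\le\chi\le1$, equal to $1$ on
$\{2^{-l}\le|x|\le2^l\}$. The function $\chi f$ is bounded, compactly supported
and continuous $\eta$-almost everywhere, so
$\rho_{t_n}(\chi f)\to\eta(\chi f)$. By Proposition \ref{prop:upper}, the
integral of $(1-\chi)|f|$ against $\rho_{t_n}$ or $\eta$ is at most $K$ times
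the sum of the terms with $|j|\ge l$ in \eqref{eq:B}. Let $l\to\infty$.
\end{proof}

We now put
\[
w_\pm=\min(e_\pm,1)-P\min(e_\pm,1),\qquad
J_\pm=\E\big[e_\pm(AR+B)-e_\pm(AR)\big].
\]
The expectations are finite by the bound \eqref{eq:dom} for $n=1$.

\begin{lemm}\label{lem:w}
The functions $w_\pm$ are continuous, nonnegative and belong to $\mathcal B$.
The number $\kappa=\eta_+(w_+)=\eta_-(w_-)$ is finite and positive. In case
\textup{II}, $\eta_-(w_+)=\eta_+(w_-)=0$.
\end{lemm}

\begin{proof}
As $w_-(x)=w_+(-x)$, it is enough to treat $w_+$. Let $f=\min(e_+,1)$. The
function $w_+=f-Pf$ is continuous, and $0\le w_+\le f\le1$ by Jensen's
inequality. So the terms with $j\ge0$ in \eqref{eq:B} have a finite sum. Using
$f\le e_+=Pe_+$, we also get
\[
w_+(x)\le\E\big(e_+(Ax)-1\big)_+\le|x|^\alpha\,
\E\big(|A|^\alpha1_{\{|A||x|>1\}}\big).
\]
The sum of the terms with $j<0$ is thus at most
$K\,\E\big(|A|^\alpha(1+\log^+|A|)\big)$. Hence $w_+\in\mathcal B$ and
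$\kappa<\infty$.

If $\kappa=0$, then $w_+$ vanishes on $\supp\eta_+=\R_+^*\Lambda_+$. This set is
$T$-invariant, so $f=P^nf$ on it for every $n$. But $P^nf\to0$ pointwise, while
$f>0$ on $\Lambda_+$ by \eqref{eq:sign}. Hence $\kappa>0$. The last assertion
follows from $0\le w_+\le e_+$ and \eqref{eq:sign}.
\end{proof}

\begin{prop}\label{prop:cluster}
If $t_n\to0_+$ and $\rho_{t_n}\to\eta$ vaguely, then $\eta\in\mathcal H$ and
$\eta(w_\pm)=J_\pm$.
\end{prop}

\begin{proof}
Let $\varphi$ be a test function vanishing on $\{|x|<r_0\}$. As $t\to0_+$,
$\varphi_t\to0$ pointwise. So \eqref{eq:basic} for $n=1$ and dominated
convergence give $\rho_t(\varphi-P\varphi)\to0$. The function $P\varphi$ is
continuous, and $|P\varphi(x)|\le K\,\Prob\{|A||x|\ge r_0\}$. It belongs to
$\mathcal B$, because
\[
\sum_{j\in\mathbb Z}2^{-j\alpha}\,\Prob\{2^{j+1}|A|\ge r_0\}
\le K\,\E|A|^\alpha .
\]
Lemma \ref{lem:extend} now gives $\eta(\varphi)=\eta(P\varphi)$. Thus $\eta$ is
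harmonic, and $\eta\in\mathcal H$ by Proposition \ref{prop:upper}.

For $f=\min(e_\pm,1)$ we have $f_t=\min(e_\pm,t^{-\alpha})\to e_\pm$ pointwise.
So \eqref{eq:basic} for $n=1$ and dominated convergence give
$\rho_t(w_\pm)\to J_\pm$. By Lemmas \ref{lem:extend} and \ref{lem:w},
$\eta(w_\pm)=J_\pm$.
\end{proof}

\subsection{A Poisson equation and positivity}

Let $Qf(x)=\E f(Ax+B)$ be the Markov operator of the chain. Put
$\beta=\alpha-\delta/2$ and
\[
D(x)=Qe_+(x)-e_+(x)=\E\big[e_+(Ax+B)-e_+(Ax)\big].
\]
Since $e_+$ is regular, $|D(x)|\le K(1+|x|)^{\alpha-\delta}$. By Fubini's
theorem, $\rho(D)=J_+$.

\begin{prop}\label{prop:pos}
If $\Lambda_+\subset\Lambda_a^\infty$, then $J_+\ne0$. If
$\Lambda_-\subset\Lambda_a^\infty$, then $J_-\ne0$.
\end{prop}

We need the following estimate.

\begin{lemm}\label{lem:poisson}
There are $K$ and $\theta_1<1$ such that
$|Q^nD(x)-J_+|\le K\theta_1^n(1+|x|)^\beta$ for all $n\ge0$ and $x\in V$.
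\end{lemm}

\begin{proof}
For $x,x'\in V$, the difference $D(x)-D(x')$ is the expectation of
\[
\Delta=e_+(Ax+B)-e_+(Ax)-e_+(Ax'+B)+e_+(Ax').
\]
The four arguments of $e_+$ have norm at most $(|A|+|B|)(1+|x|+|x'|)$. We can
pair them so that the differences are $B$, or so that they are $A(x-x')$.
Regularity of $e_+$ therefore gives
\[
|\Delta|\le K\,(|A|+|B|)^\alpha\,\min(1,|x-x'|^\delta)\,
(1+|x|+|x'|)^{\alpha-\delta}.
\]
Hence
\begin{equation}\label{eq:holder}
|D(x)-D(x')|\le K\,|x-x'|^{\delta/2}\,(1+|x|+|x'|)^{\alpha-\delta}.
\end{equation}
We have $Q^nD(x)-J_+=\E[D(X_n^x)-D(X_n^R)]$, where $X_n^R$ has law $\rho$ and
$X_n^x-X_n^R=S_n(x-R)$. Since $\beta<\alpha$, Lemma \ref{lem:rho} gives
\[
\E|X_n^x-X_n^R|^\beta\le K\theta^n(1+|x|)^\beta,\qquad
\E\big(1+|X_n^x|+|X_n^R|\big)^\beta\le K(1+|x|)^\beta .
\]
The two exponents in \eqref{eq:holder} add up to $\beta$. So H\"older's
inequality gives the lemma, with $\theta_1=\theta^{\delta/(2\beta)}$.
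\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Suppose that $J_+=0$. By Lemma \ref{lem:poisson}, the nonnegative continuous
functions
\[
Q^ne_+=e_++\sum_{j=0}^{n-1}Q^jD
\]
converge locally uniformly to a continuous function $F\ge0$, and
\begin{equation}\label{eq:F}
|F(x)-e_+(x)|\le K(1+|x|)^\beta .
\end{equation}
Fatou's lemma gives $QF\le F$. As $X_n^x$ converges in law to $\rho$, and $F$ is
continuous and nonnegative, it follows that
\[
F(x)\ge\liminf_{n\to\infty}\E F(X_n^x)\ge\rho(F)\qquad\text{for every }x\in V.
\]
So $\rho(F)$ is finite, and $F-\rho(F)$ is a nonnegative continuous function
with integral zero. Hence $F$ is constant on $\supp\rho$. By \eqref{eq:F},
$e_+(x)\le K(1+|x|)^\beta$ on $\supp\rho$. Since $e_+$ is continuous and
homogeneous of degree $\alpha>\beta$, it vanishes on $\Lambda_a^\infty$. By
\eqref{eq:sign}, $\Lambda_a^\infty$ does not meet $\Lambda_+$. The same
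argument, lemma included, applies to $e_-$.
\end{proof}

\subsection{Homogeneity at infinity}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:cluster} and Theorem A, every cluster value $\eta$ of
$\rho_t$ as $t\to0_+$ is a nonnegative combination of $\eta_+$ and $\eta_-$, and
$\eta(w_\pm)=J_\pm$. In particular $J_\pm\ge0$. By Lemma \ref{lem:w},
\[
\eta=\frac{J_+}\kappa\,\eta_+\quad\text{in case I},\qquad
\eta=\frac{J_+}\kappa\,\eta_++\frac{J_-}\kappa\,\eta_-\quad\text{in case II}.
\]
The cluster value is thus unique, and $\rho_t$ converges vaguely to the harmonic
measure $\eta$. Lemma \ref{lem:extend} extends the convergence to the functions
in the statement.

By Lemma \ref{lem:rho}, $\supp\rho$ is unbounded and invariant under
$\supp\lambda$. So the closed set $\Lambda_a^\infty$ is nonempty and
$T$-invariant. By Proposition \ref{prop:min}, it contains $\Lambda_+$ or
$\Lambda_-$. Proposition \ref{prop:pos} then shows that $C=J_+/\kappa$ is
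positive in case I. In case II, it shows that $C_\pm=J_\pm/\kappa$ is positive
whenever $\Lambda_\pm\subset\Lambda_a^\infty$, so that $C=C_++C_->0$.

Conversely, let $u\in\Sph\cap\supp\eta$. Every neighbourhood of $u$ meets
$t\supp\rho$ for all small $t$, so $u\in\Lambda_a^\infty$. Hence, in case II,
$C_\pm>0$ implies $\Lambda_\pm\subset\Lambda_a^\infty$.
\end{proof}

\begin{rema}
The constant $\kappa$ can be computed. For $u\in\Sph$ put $Y=e_+(Au)$, so that
$\E Y=e_+(u)$. Integrating over $r>\varepsilon$ and letting $\varepsilon\to0$
gives
\[
\int_0^\infty w_+(ru)\,\frac{dr}{r^{\alpha+1}}
=\frac1\alpha\Big(\E(Y\log Y)-e_+(u)\log e_+(u)\Big).
\]
We have $Y\log Y=\alpha Y\log|Au|+|Au|^\alpha(e_+\log e_+)(A\cdot u)$. Since
$P^\alpha\nu_+=\nu_+$, it follows that
\[
\kappa=\int\E\big(e_+(Au)\log|Au|\big)\,d\nu_+(u).
\]
For $d=1$ and $A>0$, we recover Goldie's formula \cite{Go}:
\[
\lim_{t\to\infty}t^\alpha\,\Prob\{R>t\}
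=\frac{\E\big[(AR+B)_+^\alpha-(AR)_+^\alpha\big]}{\alpha\,\E(A^\alpha\log A)} .
\]
\end{rema}

\end{document}
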